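\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[left=25mm,right=25mm,top=38mm,bottom=34mm]{geometry}

\newcommand{\spa}{\medskip}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Isoc}{\mathbf{Isoc}}
\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\onto}{\twoheadrightarrow}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rema}[subsection]{Remark}
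\newtheorem{cons}[subsection]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{Overconvergent quotients without Frobenius structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By results of Tsuzuki and D'Addezio, a convergent quotient of minimal slope of an overconvergent $F$-isocrystal is overconvergent. We extend this theorem to isocrystals without Frobenius structure, over varieties of any dimension. The slope condition is replaced by a boundedness condition at the generic point. The isocrystal is assumed to have a logarithmic extension after an alteration, with exponents satisfying a non-resonance condition which holds for rational exponents and for almost all exponents. In the absence of Liouville numbers this condition is optimal. We also show that the statement is false for arbitrary overconvergent isocrystals, and that it becomes true again when the quotient alone has an isoclinic Frobenius structure.
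\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$. For a variety $X$ over $k$, consider the restriction functor
$$\iota\colon\Isoc^\dagger(X)\to\Isoc(X),\qquad \calE^\dagger\mapsto\calE,$$
from overconvergent to convergent isocrystals. It is exact and faithful, and the isocrystals obtained in this way are said to be \textit{$\dagger$-extendable}. This property does not pass to convergent quotients in general. D'Addezio proves in \cite[Thm.~1.1]{DA25} that, when $X$ is smooth, it does pass from an $F$-isocrystal with slopes in $[s,s+1]$ to its isoclinic quotients of slope $s$. The theorem on $\dagger$-hulls of \cite{Tsu23} and \cite[Thm.~4.1.3]{DA23} shows that the upper bound on the slopes is unnecessary. In this article we remove the Frobenius structure itself.

\spa

We keep two consequences of a Frobenius structure. The first concerns growth. A vector in the generic fibre of $\calE$ is \textit{bounded} if its divided derivatives form a bounded set. We say that a quotient $\calE\onto\calF$ has \textit{minimal growth} if the bounded vectors surject onto the generic fibre of $\calF$ (Definition~\ref{d:growth}). Quotients of minimal slope have this property, and so do bounded direct summands.

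The second concerns the boundary. Given a subgroup $\Sigma\subseteq\Zp$, we say that $\calE^\dagger$ is \textit{potentially $\Sigma$-logarithmic} if after an alteration it extends to a log isocrystal with exponents in $\Sigma$ (Definition~\ref{d:log}). Overconvergent $F$-isocrystals have this property with $\Sigma=0$. For $s\in\Zp$ put
$$\|s\|_n\coloneqq p^{-n}\min\{|l| : l\in\Z,\ l\equiv s \bmod p^n\}.$$
We call $\Sigma$ \textit{non-resonant} if
\begin{equation}\label{eq:NR}
\limsup_{n\to\infty}\ \min_{s\in S}\|s\|_n>0\qquad\text{for every non-empty finite set }S\subseteq\Sigma\setminus\Z.
\end{equation}
We can now state the main theorem.

\begin{theo}[Theorem \ref{t:main}]\label{i:main}
Let $\Sigma$ be non-resonant and let $\calE^\dagger$ be a potentially $\Sigma$-logarithmic overconvergent isocrystal over a variety $X$. Every quotient $\calE\onto\calF$ of minimal growth comes from a quotient of $\calE^\dagger$. In particular, $\calF$ is $\dagger$-extendable.
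\end{theo}

The group $\Zp\cap(\Q+\Q\alpha_1+\dots+\Q\alpha_g)$ is always non-resonant if $g\leq1$, and it is non-resonant for almost all $(\alpha_i)$ in general (Lemma~\ref{l:NR}). Theorem~\ref{i:main} therefore contains the known statements about quotients of minimal slope (Remark~\ref{r:F}). It also applies to the restriction to an open subset of an arbitrary convergent isocrystal on a smooth projective variety, and to hypergeometric isocrystals with almost all parameters in $\Zp$.

If a Frobenius structure is given on the quotient, then nothing has to be assumed about $\calE^\dagger$.

\begin{theo}[Theorem \ref{t:isoclinic}]\label{i:isoclinic}
Let $\calE^\dagger$ be any overconvergent isocrystal over a smooth variety. A quotient of $\calE$ of minimal growth which admits an isoclinic Frobenius structure is $\dagger$-extendable.
\end{theo}

One would like a common generalisation of these theorems, with no hypothesis on either $\calE^\dagger$ or $\calF$. We show that there is none.

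\begin{theo}[Theorems \ref{t:optimal} and \ref{t:summand}]\label{i:counter}
Let $X=\PP^1_k\setminus\{0,1,\infty\}$.
\begin{itemize}
\item[(i)] If $\Sigma$ contains no $p$-adic Liouville number, then the conclusion of Theorem~\ref{i:main} holds for all potentially $\Sigma$-logarithmic isocrystals over $X$ if and only if $\Sigma$ is non-resonant.
\item[(ii)] There is an overconvergent isocrystal $\calE^\dagger$ of rank $6$ over $X$ such that $\calE$ has a bounded direct summand of rank $2$ which is not $\dagger$-extendable.
\end{itemize}
\end{theo}

Part (i) is about the overconvergence of the quotient map. Without Frobenius structures this is stronger than the $\dagger$-extendability of its target, because $\iota$ is not full \cite{Abe11}. We do not determine the exact condition on $\Sigma$ for the weaker property. Part (ii) shows that some condition is needed.

\spa

The earlier proofs depend on Frobenius, through Dieudonn\'e theory in \cite{DA25} and through de Jong's reverse slope filtration in \cite{Tsu23,DA23}. From \cite{DA25} we take the idea of using Tate's argument \cite[Prop.~12]{Tat67}, in which an extension is produced by the stabilisation of a chain of graded pieces. Our graded pieces are vector bundles on a projective curve. In place of the iterates of Frobenius we use lattices stable under the differential operators of order at most $N=p^n$, that is, under Berthelot's operators of level $n$ \cite{Ber96}. A Harder--Narasimhan argument, in the manner of \cite{Lan75} and \cite{SB98}, bounds the degrees of the graded pieces linearly in $N$. On the other hand, a degree which is repeated many times is congruent to a sum of exponents, up to sign, modulo a large multiple of $N$. Under \eqref{eq:NR} these two facts force the chain to stabilise.

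The relation between boundedness and slopes goes back to Dwork \cite{Dwo73} and was developed in \cite{CT09}. For Theorem~\ref{i:isoclinic} we bound ramification breaks and then apply Tsuzuki's criterion \cite{Tsu98}. In rank $1$, the principle that slowly growing breaks force finite monodromy is used by Kramer-Miller in \cite{KM22}.

\subsection*{Overview of the paper}
Section~\ref{s:bounded} contains the definitions and some elementary lemmas. In \S\ref{s:lattices} we prove the finiteness theorem over curves on which Theorem~\ref{i:main} rests (Theorem~\ref{t:curve}). In \S\ref{s:unitroot} we study the ramification of unit-root quotients (Proposition~\ref{p:unramified}). We pass to arbitrary dimension in \S\ref{s:main}, and we construct the counterexamples in \S\ref{s:counter}.

\section{Bounded vectors and exponents}\label{s:bounded}

This section introduces the two hypotheses of Theorem~\ref{i:main} and checks that they hold for $F$-isocrystals. It ends with the form of Tate's argument that we need and with a lemma used for the reduction to curves.

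\subsection{}
A \textit{variety} is an integral separated scheme of finite type over $k$. We write $W=W(k)$, $W_m=W/p^m$ and $K=W[1/p]$. The $p$-adic valuation is $v$, and logarithms are taken in base $p$.

Let $Y$ be a smooth variety with a strict normal crossing divisor $D$, possibly empty. A \textit{chart} is a smooth formal $W$-scheme $\Spf(A)$ lifting a non-empty affine open of $Y$, with \'etale coordinates $t_1,\dots,t_d$ such that $D$ is defined by a product of some of them. We denote by $\calO_\eta$ the completion of $A_{(p)}$. The operators $\partial^{[i]}=\partial^i/i!$ form a basis of its ring of differential operators.

A convergent isocrystal $\calE$ over a variety, evaluated on a chart of the smooth locus, gives a vector space $\calE_\eta$ over $\calO_\eta[1/p]$ with an integrable connection. A \textit{lattice} in such a space is an $\calO_\eta$-lattice. It is \textit{stable} if it is preserved by all the $\partial^{[i]}$.

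\begin{defi}\label{d:growth}
A vector $y\in\calE_\eta$ is \textit{bounded} if the set of all $\partial^{[i]}y$ is bounded. These vectors form a subspace $\calE_\eta^b$ preserved by the connection, and $\calE$ is \textit{bounded} if $\calE_\eta^b=\calE_\eta$. A quotient $\ell\colon\calE\onto\calF$ in $\Isoc(X)$ has \textit{minimal growth} if $\ell(\calE_\eta^b)=\calF_\eta$.
\end{defi}

By the chain rule, these notions do not depend on the chart, and minimal growth is preserved by perfect extensions of $k$ and by dominant pullback.

The space $\calE^b_\eta$ has a stable lattice, spanned by the divided derivatives of a basis. Hence so does $\calF_\eta$ if $\ell$ has minimal growth. In that case, for every stable lattice $\Phi\subseteq\calF_\eta$ there are a stable lattice $B\subseteq\calE^b_\eta$ and a lattice $\Lambda^0_\eta\subseteq\calE_\eta$ such that
\begin{equation}\label{eq:B}
B\subseteq\Lambda_\eta^0,\qquad \ell(B)=\ell(\Lambda_\eta^0)=\Phi.
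\end{equation}
To obtain $B$, intersect a large stable lattice of $\calE_\eta^b$ with $\ell^{-1}(\Phi)$. To obtain $\Lambda_\eta^0$, add to $B$ a lattice of $\ker(\ell)$.

\begin{lemm}\label{l:slopes}
Let $\calE$ be an $F$-isocrystal whose generic slopes are at least $s$. Every isoclinic quotient of slope $s$ has minimal growth.
\end{lemm}
\begin{proof}
The step $S\subseteq\calE_\eta$ of slope $s$ of the slope filtration \cite{Kat79} surjects onto the quotient. It has a lattice $L$ which is generated by $\varphi(L)$, where $\varphi$ is a power of Frobenius divided by a power of $p$. The differential of a Frobenius lift is divisible by $p$, so $\nabla\varphi^n(y)\to0$ for $y\in L$. Thus, for fixed $i\ne0$, we have $\partial^{[i]}\varphi^n(y)\in L$ for $n\gg0$. Since $\varphi^n$ sends bases of $L$ to bases of $L$, the Leibniz rule shows that $L$ is stable. Hence $S\subseteq\calE_\eta^b$.
\end{proof}

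By a \textit{log isocrystal} over $(Y,D)$ we mean a locally free convergent log isocrystal, see \cite[\S6]{Ked07}. On a chart it gives a finite projective $A[1/p]$-module with an integrable logarithmic connection. Its \textit{exponents} are the eigenvalues of the residues. Since the residues commute, the exponents of a pullback lie in the group generated by the original ones. If $Y$ is projective, a log isocrystal restricts to an overconvergent isocrystal over $Y\setminus D$.

\begin{defi}\label{d:log}
Let $\Sigma\subseteq\Zp$ be a subgroup. An overconvergent isocrystal $\calE^\dagger$ over $X$ is \textit{potentially $\Sigma$-logarithmic} if there are a pair $(Y,D)$ with $Y$ projective and a proper surjective morphism $\pi\colon Y\setminus D\to X$ such that $\pi^*\calE^\dagger$ is the restriction of a log isocrystal with exponents in $\Sigma$.
\end{defi}

Kedlaya's semistable reduction theorem \cite{Ked11a} says that every overconvergent $F$-isocrystal satisfies this condition with nilpotent residues.

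\begin{lemm}\label{l:NR}
The group $\Zp\cap(\Q+\Q\alpha_1+\dots+\Q\alpha_g)$ is non-resonant for Haar almost all $(\alpha_i)\in\Zp^g$, and for all $(\alpha_i)$ if $g\leq1$.
\end{lemm}
\begin{proof}
The function $\|\cdot\|_n$ is subadditive, and $\|l\|_n\to0$ for $l\in\Z$. If $a/b\notin\Z$ is rational and $l\equiv a/b\bmod p^n$, then $bl-a$ is a non-zero multiple of $p^n$. Thus $\liminf_n\|a/b\|_n>0$, and rational numbers can be discarded from the set $S$ in \eqref{eq:NR}. By subadditivity it is then enough to check \eqref{eq:NR} after multiplying the elements of $S$ by non-zero integers and translating them by integers.

If $g=1$, this reduces us to $S=\{s\}$ with $s$ irrational. Suppose that $\|s\|_n<1/2p$ for all large $n$. The smallest representatives of $s$ modulo $p^n$ and $p^{n+1}$ then differ by less than $p^n$, so they are equal. This gives $s\in\Z$, a contradiction.

In general we are reduced to a set $S$ of values of non-zero integral linear forms in the $\alpha_i$. For each form $s$, the measure of the set where $\|s\|_n<\varepsilon$ is at most $2\varepsilon+o(1)$ as $n\to\infty$. By Fatou's lemma, \eqref{eq:NR} fails for $S$ on a set of measure at most $2\varepsilon|S|$, for every $\varepsilon>0$. There are only countably many finite sets of forms.
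\end{proof}

\begin{lemm}\label{l:Tate}
Let $\Spf(A)$ be a chart, $M$ a finite $A[1/p]$-module, $\Phi$ a free $\calO_\eta$-module of rank $f$, and $\ell\colon M\to\Phi[1/p]$ a linear map whose image spans the target. Put $Q\coloneqq\ell(M)\cap\Phi$. If the image of $Q$ in $\Phi/p$ is finite over $A/p$, then $Q$ is a finite $A$-module of rank $f$.
\end{lemm}
\begin{proof}
We have $Q\cap p\Phi=pQ$, so the image in question is $Q/p$. The ring $A$ is $p$-adically complete and $Q$ is $p$-adically separated, hence $Q$ is finite. Since $Q$ is torsion free, its rank is the rank of $Q/p$ over $A/p$, which is at most $f$. The rank is at least $f$ because $Q$ spans $\Phi[1/p]$.
\end{proof}

\begin{lemm}\label{l:curves}
Let $w$ be a divisorial valuation of $k(X)$. There are a smooth projective curve $C$ over an algebraically closed field $\Omega\supseteq k$, a closed point $x\in C$, and a $k$-embedding $k(X)\subseteq\Omega(C)$ such that $x$ lies over $w$ and the inertia group of $x$ surjects onto that of $w$.
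\end{lemm}
\begin{proof}
Lift a transcendence basis of the residue field of $w$. The lifts generate a subfield of the valuation ring, over which $k(X)$ has transcendence degree $1$. Let $\Omega$ be an algebraic closure of this subfield, let $\Omega(C)$ be a compositum of $\Omega$ and $k(X)$, and let $x$ lie over $w$. The extension $\Omega(C)/k(X)$ is an extension unramified at $w$ followed by a purely inseparable one.
\end{proof}

\section{Stable lattices over curves}\label{s:lattices}

Here we verify the hypothesis of Lemma~\ref{l:Tate} over a curve. We first attach a chain of vector bundles to each lattice. We then prove a bound (Lemma~\ref{l:bound}) and a congruence (Lemma~\ref{l:congruence}) for their degrees, and we combine the two in Theorem~\ref{t:curve}.

\subsection{}\label{ss:setup}
Assume that $k$ is algebraically closed. Let $C$ be a smooth projective curve with a reduced divisor $D$. Lift $C$ to a smooth formal curve $\fC$ over $W$ and lift the points of $D$ to sections. Local coordinates at points of $D$ are chosen to vanish on these sections. Let $M$ be the realisation on $\fC$ of a log isocrystal of rank $r$ over $(C,D)$ with exponents in a non-resonant group $\Sigma$. Let $\calE$ be its restriction to $C\setminus D$, and let $\ell\colon\calE\onto\calF$ be a quotient of minimal growth, of rank $f\geq1$. We fix $\Phi$, $B$ and $\Lambda^0_\eta$ as in \eqref{eq:B}.

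A lattice $\Lambda_\eta\subseteq\calE_\eta$ defines a coherent sheaf $\Lambda\coloneqq M\cap\Lambda_\eta$ on $\fC$, which we also call a lattice. It is a vector bundle, since $\Lambda/p\subseteq\Lambda_\eta/p$ is torsion free. The degree of $\Lambda/p$ does not depend on $\Lambda$. Indeed, if $p\Lambda\subseteq\Lambda'\subseteq\Lambda$, both reductions have a filtration with graded pieces $\Lambda/\Lambda'$ and $\Lambda'/p\Lambda$.

Let $\calD_N$ be the sheaf of logarithmic differential operators of order at most $N$ on $\fC$. It has local basis $(\partial^{[i]})_{i\leq N}$ outside $D$, and $t^i\partial^{[i]}=\binom{t\partial}{i}$, $i\leq N$, at a point of $D$. Modulo $p$ we have $\calD_i/\calD_{i-1}\simeq\omega^{-i}$, where $\omega=\Omega^1_C(D)$. We call a lattice \textit{$N$-stable} if it is preserved by $\calD_N$.

At the generic point, the ring generated by $\calD_{p^n}$ is spanned by the operators $\lfloor i/p^n\rfloor!\,\partial^{[i]}$ \cite[\S2.2]{Ber96}. These tend to $0$ on $\calE_\eta$ because $\calE$ is convergent. Hence $N$-stable lattices exist for every $N$. Let
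$$\Lambda_N^-\subseteq\Lambda^0\subseteq\Lambda_N^+$$
be the largest $N$-stable lattice contained in $\Lambda^0$ and the smallest one containing $\Lambda^0$. Let $P_N\subseteq\Lambda_N^+$ be the smallest $\calD_N$-stable subsheaf containing $\Lambda^0$. It is coherent, and $T_N\coloneqq\Lambda_N^+/P_N$ has finite length.

\begin{cons}
We say that a lattice $\Lambda$ is \textit{adapted} if $\ell(\Lambda_\eta)=\Phi$. The lattice $\Lambda_N^+$ is adapted because $\Phi$ is stable, and $\Lambda_N^-$ is adapted because it contains $B$ at the generic point. For $\Lambda$ adapted, $j\geq0$ and $m\geq1$, put $\Lambda_{(j)}\coloneqq\Lambda\cap\ell^{-1}(p^j\Phi)$ and
$$Q_{j,m}(\Lambda)\coloneqq\mathrm{im}\big(p^{-j}\ell\colon\Lambda_{(j)}\to\Phi/p^m\big),\qquad G_j(\Lambda)\coloneqq Q_{j,1}(\Lambda).$$
The sheaf $Q_{j,m}(\Lambda)\simeq\Lambda_{(j)}/\Lambda_{(j+m)}$ is a coherent subsheaf of the constant sheaf $\Phi/p^m$, with generic stalk $\Phi/p^m$. We get a chain of vector bundles of rank $f$ on $C$,
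$$G_0(\Lambda)\subseteq G_1(\Lambda)\subseteq\dots\subseteq\Phi/p.$$
The $p$-adic filtration of $\Phi/p^m$ induces on $Q_{j,m}(\Lambda)$ a filtration with graded pieces $G_j(\Lambda),\dots,G_{j+m-1}(\Lambda)$. If these are all equal, then $Q_{j,m}(\Lambda)$ is locally free over $\calO_\fC/p^m$, since any lift of a local basis of $G_j(\Lambda)$ is a basis. All these sheaves increase with $\Lambda$.
\end{cons}

\begin{lemm}\label{l:bound}
There is an integer $c\geq1$ such that, for every $N\geq1$,
$$\deg G_0(\Lambda_N^-)\geq-cN\qquad\text{and}\qquad\mathrm{length}(T_N/p)\leq cN.$$
\end{lemm}
\begin{proof}
In this proof, slopes are Harder--Narasimhan slopes. Put $\gamma\coloneqq\max(0,\deg\omega)$, and let $V$ be a $\calD_N$-stable coherent subsheaf of the reduction of an $N$-stable lattice. If a subbundle $H\subseteq V$ is preserved by $\calD_{i-1}$, with $i\leq N$, then $\calD_i$ induces a linear map $\omega^{-i}\otimes H\to V/H$. By induction on $i$, a subbundle with $\mu_{\min}(H)-\mu_{\max}(V/H)>\gamma N$ is therefore $\calD_N$-stable. This has the following consequence.
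\begin{itemize}
\item[$(*)$] For every real $\mu$ there is a $\calD_N$-stable subbundle $H\subseteq V$ such that the slopes of $H$ are at least $\mu-r\gamma N$ and the slopes of $V/H$ are less than $\mu$.
\end{itemize}
To find $H$, start with the step of the Harder--Narasimhan filtration formed by the slopes $\geq\mu$. If it is non-zero, add the following steps as long as the gap between consecutive slopes is at most $\gamma N$.

\spa

Apply $(*)$ to $V=\Lambda_N^-/p$ with $\mu=\mu_{\max}(\Lambda^0/p)+r\gamma N+1$. The map $H\to\Lambda^0/p$ vanishes. If $\tilde H\subseteq\Lambda_N^-$ is the preimage of $H$, then $p^{-1}\tilde H$ is $\calD_N$-stable and lies between $\Lambda_N^-$ and $\Lambda^0$. By maximality $H=0$, so all the slopes of $V$ are less than $\mu$. The quotient $G_0(\Lambda_N^-)$ of $V$ thus has degree at least $\deg(\Lambda^0/p)-r\max(\mu,0)$.

Next apply $(*)$ to the image $V$ of $P_N$ in $\Lambda_N^+/p$, with $\mu=\mu_{\min}(\Lambda^0/p)$. The image of $\Lambda^0$ lies in $H$, so $H=V$ by the minimality of $P_N$. Therefore
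$$\mathrm{length}(T_N/p)=\deg(\Lambda_N^+/p)-\deg V\leq\deg(\Lambda^0/p)-r(\mu-r\gamma N).$$
Both bounds are linear in $N$.
\end{proof}

Let $M_x$ be the fibre of $M$ along the section lifting $x\in D$. The residues induce, by the Leibniz rule, an endomorphism of $\bigotimes_{x\in D}\bigwedge^fM_x$. We write $-s_1,\dots,-s_h\in\Sigma$ for its eigenvalues, counted with multiplicity, and we put $e\coloneqq2h$.

\begin{lemm}\label{l:congruence}
Let $N=p^n$ with $n\geq e$, and let $\Lambda$ be an adapted $N$-stable lattice. If $G_j(\Lambda)=G_{j+m-1}(\Lambda)$ for some $j\geq0$ and $m\geq1$, then there is an index $i$ such that
$$v(\deg G_j(\Lambda)-s_i)\geq n-e+m/e.$$
\end{lemm}
\begin{proof}
We first choose a basis $\mathbf b$ of $\Phi/p^m$ in which the operators of order at most $N$ act coordinatewise. Put $\calO\coloneqq\calO_\eta/p^m$, and let $\calO'\subseteq\calO$ be the image of a large power of a Frobenius lift, so that these operators are $\calO'$-linear. The ring $\calO$ is finite free over $\calO'$, and the diagonal ideal of $\calO\otimes_{\calO'}\calO$ is nilpotent. Hence the matrix algebra $\End_{\calO'}(\calO)$ consists of differential operators, and it acts on $\Phi/p^m$. By Morita equivalence $\Phi/p^m=\calO\otimes_{\calO'}\Phi'$, with the action on the first factor. The module $\Phi'$ is free by faithful flatness, and we let $\mathbf b$ be a basis of it.

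\spa

The sheaf $Q\coloneqq Q_{j,m}(\Lambda)$ is locally free and $\calD_N$-stable. Let $x\in C$ be a closed point with local coordinate $t$, and write a basis of $Q_x$ as $\mathbf bg$ with $g\in\GL_f(\calO)$. Let $d_x$ be the order at $x$ of $\det(g)$ modulo $p$, so that
$$d\coloneqq\deg G_j(\Lambda)=-\sum_xd_x.$$
Put $R\coloneqq W_m[z]/z^{N+1}$ and $\tau\coloneqq\sum_{i\leq N}z^it^i\partial^{[i]}$. The matrix of $\tau$ in the basis $\mathbf bg$ is $U=g(t)^{-1}g(t(1+z))$, and its entries lie in $R[[t]]$. By Weierstrass preparation,
$$\det(g)=t^{d_x}g_+g_-,\qquad g_+\in W_m[[t]]^\times,\quad g_-\in1+pt^{-1}W_m[t^{-1}].$$
The ratio $g_-(t(1+z))/g_-(t)$ lies both in $1+t^{-1}R[t^{-1}]$ and in $R[[t]]$, so it equals $1$. It follows that $\tau$ acts on $\det(Q_x/t)\otimes R$ by $\det(U)|_{t=0}=(1+z)^{d_x}$.

If $x\notin D$, then $\tau$ is the identity modulo $t$, so $(1+z)^{d_x}=1$ in $R$. If $x\in D$, then $Q_x/t$ is a quotient of the $W$-lattice $\Lambda_{(j),x}/t\subseteq M_x$, on which $\tau$ acts as $(1+z)^{\mathrm{Res}_x}$. Consider the action of the operators $\tau$ on the free $W[z]/z^{N+1}$-module obtained from $\bigotimes_{x\in D}\bigwedge^f(\Lambda_{(j),x}/t)$. Its characteristic polynomial has roots $(1+z)^{-s_i}$. It has a quotient which is free of rank $1$ over $R$, and on this quotient the action is by $(1+z)^{-d}$. The Cayley--Hamilton theorem gives
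$$\prod_{i=1}^h\big((1+z)^{s_i-d}-1\big)\in(p^m,z^{N+1})\subseteq W[[z]].$$

The valuation $\sum a_lz^l\mapsto\min_l(v(a_l)/m+l/N)$ is at least $1$ on this ideal. Hence it is at least $1/h=2/e$ on one of the factors, say $(1+z)^\delta-1$. We may assume $\delta\neq0$. Put $b\coloneqq\min(v(\delta),n-e)$. The coefficient of $z^{p^b}$ in this factor has valuation $v(\delta)-b$, so
$$\frac2e\leq\frac{v(\delta)-b}m+p^{-e}\leq\frac{v(\delta)-b}m+\frac1e.$$
Thus $v(\delta)\geq b+m/e$. In particular $v(\delta)>b$, so $b=n-e$.
\end{proof}

The next proposition is the only place where non-resonance is used.

\begin{prop}\label{p:gap}
There are integers $d_0,j_0\geq0$ and an infinite set $\mathcal N$ of powers of $p$ with the following property. If $N\in\mathcal N$ and $\Lambda$ is adapted and $N$-stable, then at most $j_0$ indices $j$ satisfy
$$d_0<|\deg G_j(\Lambda)|\leq3cN.$$
\end{prop}
\begin{proof}
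Let $d_0$ bound the absolute values of those $s_i$ which are integers. By \eqref{eq:NR} there is $\varepsilon\in(0,1/2)$ such that, for infinitely many $n'$, all the other $s_i$ satisfy $\|s_i\|_{n'}>\varepsilon$. Choose $b$ with $3cp^{-b}<\varepsilon$, and let $\mathcal N$ consist of the powers $p^{n'-b}$ for the sufficiently large such $n'$.

Let $N=p^n\in\mathcal N$. By Lemma~\ref{l:congruence} with $m=1$, the degrees of the $G_j(\Lambda)$ lie in at most $h$ classes modulo $p^{n-e}$. They therefore take at most $h(6cp^e+1)$ values in $[-3cN,3cN]$. Suppose that such a value $d$ is taken $m\coloneqq e(e+b)$ times. Then $m$ consecutive terms of the chain are equal, and the lemma gives $d\equiv s_i\bmod p^{n+b}$ for some $i$. Thus $\|s_i\|_{n+b}<\varepsilon$, so $s_i$ is an integer. Since $|d-s_i|\leq3cN+d_0<p^{n+b}$, we get $d=s_i$ and $|d|\leq d_0$. We can take $j_0=mh(6cp^e+1)$.
\end{proof}

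\begin{theo}\label{t:curve}
In the situation of \S\ref{ss:setup}, for every chart $\Spf(A)\subseteq\fC$ and every lattice $\Psi\subseteq\calF_\eta$, the $A$-module $\ell(M(\Spf A))\cap\Psi$ is finite.
\end{theo}
\begin{proof}
Any two lattices are commensurable, so we may take $\Psi=\Phi$. The image of our module in $\Phi/p$ is the union of the modules of sections of the $G_j(\Lambda^0)$. By Lemma~\ref{l:Tate}, it is enough to bound $\deg G_j(\Lambda^0)$ from above.

\spa

We begin with the lattices $\Lambda_N^-$. For $N\in\mathcal N$, the sequence $\deg G_j(\Lambda_N^-)$ is non-decreasing, and its first term is at least $-cN$. Proposition~\ref{p:gap} then gives
$$\deg G_j(\Lambda_N^-)\geq-d_0\qquad\text{for all }j\geq j_0.$$
Fix $m$. The sheaves $Q_{j_0,m}(\Lambda_N^-)$, for $N\in\mathcal N$, decrease with $N$, and the degrees of their graded pieces are bounded below. They are therefore eventually equal to a sheaf $R_m$. It is coherent, has generic stalk $\Phi/p^m$, and is preserved by every $\calD_N$.

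Define a coherent subsheaf $R_m'\subseteq\Phi/p^m$ as follows. Outside $D$ it is the reduction of the vector bundle $\calF\cap\Phi$. At $x\in D$ its stalk is $t^{-a}R_{m,x}$, with $a$ so large that $R_m'$ contains the image of $\Lambda^0$. This sheaf is again preserved by every $\calD_N$. Hence it contains the image of $P_N$ for every $N$.

\spa

We now turn to the lattices $\Lambda_N^+$. The image of $P_N$ in $Q_{0,m}(\Lambda_N^+)$ has colength at most $\mathrm{length}(T_N/p^m)\leq mcN$. Comparing Euler characteristics with that of $R'_m$, we obtain
$$\sum_{j<m}\deg G_j(\Lambda_N^+)\leq C_m+mcN,$$
where $C_m$ does not depend on $N$. The terms of the sum are non-decreasing and at least $\deg G_0(\Lambda^0)$. Fix $J>j_0$ and take $m=2J$. We get $\deg G_J(\Lambda_N^+)\leq3cN$ for all large $N$. For such an $N\in\mathcal N$, Proposition~\ref{p:gap} yields
$$\deg G_{J-j_0}(\Lambda^0)\leq\deg G_{J-j_0}(\Lambda_N^+)\leq d_0.$$
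As $J$ is arbitrary, this is the required bound.
\end{proof}

\section{Ramification of unit-root quotients}\label{s:unitroot}

In this section $\calE^\dagger$ is an arbitrary overconvergent isocrystal over a curve. We show that the Taylor series of a quotient of minimal growth, taken modulo $p^m$, has poles which grow at most linearly in $m$. For a unit-root quotient this is incompatible with infinite inertia.

\spa

Assume that $k$ is algebraically closed. Let $C$ be a smooth projective curve, $x\in C$ a closed point, and $X\subseteq C\setminus\{x\}$ a dense open subset. Let $\calE^\dagger\in\Isoc^\dagger(X)$ have rank $r$, and let $\ell\colon\calE\onto\calF$ be a quotient of minimal growth of rank $f$. Lift $C$ to a projective curve over $W$ and choose on it a rational function $t$ which is a coordinate at $x$. Thus $\calO_\eta/p^m\subseteq W_m((t))$. We write $\tau\coloneqq\sum_{i\geq0}z^i\partial^{[i]}$.

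\begin{lemm}\label{l:Taylor}
Let $\Phi\subseteq\calF_\eta$ be a stable lattice. There are a basis $\phi$ of $\Phi$ and a constant $c\geq1$ with the following property. If $\tau(\phi)=\phi H$, then the coefficient of $z^N$ in $H^{\pm1}$ has, modulo $p^m$, a pole of order at most $cmN+O_m(1)$ at $x$.
\end{lemm}
\begin{proof}
Choose $B$ and $\Lambda_\eta^0$ as in \eqref{eq:B}. After shrinking $X$, we may assume that $t$ is an \'etale coordinate on the lift $\Spf(A)$ of $X$, that $\calE^\dagger$ has a basis $\mathbf e$ spanning $\Lambda_\eta^0$, and that $\calF$ has a basis $\phi$ spanning $\Phi$. Write $\tau(\mathbf e)=\mathbf eY$ and $\ell(\mathbf e)=\phi\Pi$, where $\Pi$ has entries in $A$. Put $Y^{-1}=\sum Z_iz^i$ and $H^{-1}=\sum H_i'z^i$. Since $\ell$ is horizontal, $\Pi Y=H\tau(\Pi)$, that is,
\begin{equation}\label{eq:horizontal}
H_i'\Pi=\sum_{j\leq i}\partial^{[i-j]}(\Pi)Z_j.
\end{equation}
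If the columns of $\Theta_B$ are the coordinates of a basis of $B$, then $Y\tau(\Theta_B)=\Theta_BH_B$ with $H_B$ invertible over $\calO_\eta[[z]]$. Hence $Z_i\Theta_B$ is integral for all $i$. As $\ell(B)=\Phi$, there is an $r\times f$ matrix $\Theta$ such that $\Pi\Theta=1$ and all the $Z_i\Theta$ are integral.

\spa

Stack $Z_0=1,Z_1,\dots,Z_N$ into a matrix $Z$ with $r$ columns. Let $T$ be an $r\times r$ submatrix whose determinant has maximal Gauss norm, and choose $a\geq0$ so that $\Delta\coloneqq p^a\det(T)$ is a unit of $\calO_\eta$. By Cramer's rule, the non-zero entries of $\Delta ZT^{-1}$ are $\pm p^a$ times maximal minors of $Z$, and they lie in $A$.

On a fixed affinoid strict neighbourhood, the norms of the matrices $Z_i$ and of the operators $\partial^{[i]}$ are at most $C_1^i$ for some $C_1\geq1$. So the entries of $\Delta ZT^{-1}$ have norm at most $C_1^{rN}$ there. By the Cauchy inequalities, their poles along $C\setminus X$ modulo $p^m$ have order at most $c_1N+O_m(1)$, with $c_1$ independent of $m$ and $N$. The same holds for $\partial^{[i]}(\Pi)$ with $i\leq N$, since $\Pi$ is congruent modulo $p^m$ to a matrix of algebraic functions. By \eqref{eq:horizontal}, the matrices
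$$L_i\coloneqq\Delta H_i'\Pi T^{-1},\qquad i\leq N,$$
have entries in $A$ and satisfy a bound of the same form.

We have $L_0\cdot T\Theta=\Delta$, and $T\Theta$ is integral. Thus $L_0$ has rank $f$ modulo $p$. Since $L_N=H_N'L_0$, each entry of $H_N'$ is a quotient $g/g'$ of elements of $A$, where $g'\not\equiv0\bmod p$ and both have poles of order at most $c_2N+O_m(1)$ modulo $p^m$. The reduction of $g'$ is a rational function on $C$, so its order of vanishing at $x$ satisfies a bound of the same form. Write $g'=g_0+pg_1$ in $W_m((t))$, with $g_0$ a power of $t$ times a unit of $W_m[[t]]$. The expansion $1/g'=\sum_{j<m}(-pg_1)^j/g_0^{j+1}$ proves the statement for $H^{-1}$. The statement for $H$ follows from the cocycle relation $H(t,z)=H(t+z,-z)^{-1}$.
\end{proof}

\begin{prop}\label{p:unramified}
Suppose that $\calF$ underlies the unit-root $F$-isocrystal attached to a representation $\rho\colon\pi_1(X)\to\GL_f(\Zp)$ which is trivial modulo $p^2$. Then $\rho$ is unramified at $x$.
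\end{prop}
\begin{proof}
Let $\Phi$ be the lattice defined by $\rho$. It is stable by the proof of Lemma~\ref{l:slopes}, so Lemma~\ref{l:Taylor} applies. Let $E_m$ be the extension of $E_0\coloneqq k((t))$ cut out by $\rho$ modulo $p^m$. Let $u_m$ be its largest ramification break in the upper numbering, with $u_m=0$ if $E_m=E_0$. We claim that
\begin{equation}\label{eq:linear}
u_m\leq\mu\coloneqq cm+2.
\end{equation}
By Fontaine's criterion (\cite[Prop.~1.5]{Fon85}, see also \cite{Yos10}), it is enough to prove the following. Let $E/E_0$ be finite and let $\mathfrak a\subseteq\calO_E$ be the ideal of elements of $t$-adic valuation at least $\mu$. If there is an $\calO_{E_0}$-algebra map $\calO_{E_m}\to\calO_E/\mathfrak a$, then $E_m$ embeds into $E$ over $E_0$.

By lifting the image of a uniformiser, we get a continuous $k$-embedding $E_m\to E$ which sends $t$ to some $t'\equiv t\bmod\mathfrak a$. Let $E'$ be the completed perfection of $E$. In $W_m(\calO_{E'})$, the element $([t']-[t])^N$ is divisible by $[t'-t]^{N-m}$ for $N\geq m$. By Lemma~\ref{l:Taylor}, the series $H^{\pm1}$ converge in $W_m(E')$ when $(t,z)$ is replaced by $([t],[t']-[t])$. The Taylor isomorphism is compatible with Frobenius. Hence, for the Frobenius lift $t\mapsto t^p$, the base changes of the Frobenius module $\Phi/p^m$ along $t\mapsto[t]$ and $t\mapsto[t']$ are isomorphic. The second one is trivial. Therefore $\rho$ is trivial modulo $p^m$ on the Galois group of $E'$, which is that of $E$. This proves \eqref{eq:linear}.

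\spa

Now suppose that $u_{m+1}>u_m$ for some $m\geq2$. Choose an element $g$ of the ramification group of $E_0$ of index $u_{m+1}$ which acts non-trivially on $E_{m+1}$. It fixes $E_m$, and $g^{p^{j-1}}$ acts non-trivially on $E_{m+j}$. The group $\Gamma=\Gal(E_{2m}/E_m)$ is abelian, so local class field theory in characteristic $p$ gives $(\Gamma^u)^p\subseteq\Gamma^{pu}$ \cite{Ser61}. If $\psi$ is the Herbrand function of $E_m/E_0$, we deduce that $\psi(u_{m+j})\geq p^{j-1}\psi(u_{m+1})$ for $1\leq j\leq m$. As $\psi$ is affine, increasing and non-negative on $[u_m,\infty)$, this implies
$$u_{m+j}-u_m\geq p^{j-1}(u_{m+1}-u_m)\qquad(1\leq j\leq m).$$
The case $j=2$ shows that the differences $u_{m+1}-u_m$ are non-decreasing once they are positive. The case $j=m$ then shows that $u_{2m}$ grows exponentially, contradicting \eqref{eq:linear}. Thus $u_m=u_2=0$ for all $m$. Since $E_m/E_0$ is a totally ramified $p$-extension, it is trivial.
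\end{proof}

\section{Main theorem}\label{s:main}

We now return to an arbitrary perfect field $k$ and to varieties of any dimension. In both theorems below, the remaining step is a condition at divisorial valuations, which we test on the curves of Lemma~\ref{l:curves}.

\begin{theo}\label{t:main}
Let $\Sigma\subseteq\Zp$ be non-resonant and let $\calE^\dagger$ be a potentially $\Sigma$-logarithmic overconvergent isocrystal over a variety $X$. Every quotient $\ell\colon\calE\onto\calF$ of minimal growth comes from a quotient $\calE^\dagger\onto\calF^\dagger$. If moreover $X=Y\setminus D$ with $Y$ projective, and $\calE^\dagger$ comes from a log isocrystal over $(Y,D)$ with nilpotent residues, then $\calF^\dagger$ extends to a convergent isocrystal over $Y$.
\end{theo}
\begin{proof}
Suppose first that $X=Y\setminus D$ with $Y$ projective, and that $\calE^\dagger$ comes from a log isocrystal with exponents in $\Sigma$. Let $\Spf(A)$ be a chart lifting an open subset $V\subseteq Y$, and let $M$ be the corresponding $A[1/p]$-module. Choose a dense affine open $U\subseteq V\cap X$ over whose lift $\calF$ is free. Let $\Phi\subseteq\calF_\eta$ be the lattice spanned by a basis, and let $f$ be its rank. The image $G$ of $\ell(M)\cap\Phi$ in $\Phi/p=k(X)^f$ is contained in $\calO(U)^f$.

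Let $y\in V\setminus U$ be a point of codimension $1$. Lemma~\ref{l:curves} gives a dominant morphism $C\to Y$ sending a closed point $x$ to $y$. Endow $C$ with the reduced preimage of $D$. The pullback of our log isocrystal has exponents in $\Sigma$, and the pullback of $\ell$ has minimal growth. By log smoothness, the morphism lifts near $x$ to a logarithmic morphism of charts $A\to A'$, and the realisation of the pullback is $M\otimes_AA'$. By Theorem~\ref{t:curve}, the image of $G$ in $\Omega(C)^f$ lies in a finite $A'/p$-module. Hence the elements of $G$ have poles of bounded order at $y$. There are finitely many such points $y$ and $V$ is normal, so $G$ is finite over $A/p$.

By Lemma~\ref{l:Tate}, the module $\ell(M)\cap\Phi$ is finite of rank $f$. Thus $\ker(\ell|_M)$ is a coherent submodule of $M$ which is preserved by the connection and spans the kernel of $\calE_\eta\to\calF_\eta$. It defines a subisocrystal of $\calE^\dagger$ over $V\cap X$, overconvergent along $V\cap D$. Subobjects are determined by their generic fibres, so these glue as $V$ varies. We obtain a subobject of $\calE^\dagger$ whose image under $\iota$ is $\ker(\ell)$.

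\spa

In general, let $\pi\colon X'\to X$ be as in Definition~\ref{d:log}. We have shown that $\pi^*\ker(\ell)$ comes from a subobject of $\pi^*\calE^\dagger$. The two pullbacks of this subobject to $X'\times_XX'$ agree, because they agree after applying the exact faithful functor $\iota$. Proper surjective morphisms are of effective descent for overconvergent isocrystals, by a theorem of Shiho, see \cite[Thm.~5.1]{Laz22}. So the subobject descends to $X$. Its image under $\iota$ is $\ker(\ell)$, as can be checked after pullback to $X'$. This proves the first assertion.

\spa

Assume now that the residues are nilpotent. On a chart, consider the finite $A$-module $Q\coloneqq\ell(M)\cap\Phi$, where this time $\Phi$ is a stable lattice. Let $t$ be a coordinate defining a component of $D$, and put $\theta\coloneqq t\partial_t$. The operators $\binom\theta i$ preserve $Q$, and $\theta$ is nilpotent on the quotient $(Q/t)[1/p]$ of $M/t$. If $q$ is an element of this quotient with $\theta^2q=0$, then the elements $\binom\theta iq=\pm\theta q/i$, for $i\geq1$, lie in a finite $A$-submodule. This forces $\theta q=0$. Hence $\theta$ vanishes on $(Q/t)[1/p]$, which means that $\partial_t$ preserves $\ell(M)$.

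It follows that all the $\partial^{[i]}$ preserve $\ell(M)$, and therefore $Q$. So $\ell(M)$ is a convergent isocrystal over $V$ which extends $\calF^\dagger$. These extensions glue, since restriction from convergent isocrystals over $V$ to isocrystals over $V\cap X$ overconvergent along $V\cap D$ is fully faithful \cite[Thm.~5.2.1]{Ked07}.
\end{proof}

\begin{rema}\label{r:F}
Let $\calE^\dagger$ be an overconvergent $F$-isocrystal with generic slopes at least $s$, and let $\calF$ be an isoclinic quotient of $\calE$ of slope $s$. By Lemma~\ref{l:slopes} and semistable reduction, Theorem~\ref{t:main} applies with $\Sigma=0$. The kernel of $\calE^\dagger\to\calF^\dagger$ is preserved by Frobenius, as this can be checked after applying $\iota$. In particular we recover \cite[Thm.~1.1]{DA25}.
\end{rema}

\begin{theo}\label{t:isoclinic}
Let $\calE^\dagger$ be an overconvergent isocrystal over a smooth variety $X$, and let $\calE\onto\calF$ be a quotient of minimal growth. If $\calF$ underlies an isoclinic $F$-isocrystal, then this $F$-isocrystal is $\dagger$-extendable.
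\end{theo}
\begin{proof}
Let $I$ be a non-zero constant $F$-isocrystal such that $\calF\otimes I$ is unit-root. The $F$-isocrystal $\calF$ is a direct summand of $\calF\otimes I\otimes I^\vee$, and $\iota$ is fully faithful on $F$-isocrystals \cite{Ked04}. We may therefore replace $\calE\onto\calF$ by its tensor product with $I$. Then $\calF$ comes from a representation $\rho\colon\pi_1(X)\to\GL_f(\Zp)$ \cite{Cre87}.

By \cite{Tsu98} and \cite[Thm.~2.3.7]{Ked11b}, such an $F$-isocrystal is $\dagger$-extendable if, over some connected finite \'etale cover, $\rho$ is trivial on the inertia groups of all divisorial valuations. Take the cover which trivialises $\rho$ modulo $p^2$. The condition then follows from Lemma~\ref{l:curves} and Proposition~\ref{p:unramified}.
\end{proof}

\section{Hypergeometric counterexamples}\label{s:counter}

It remains to prove Theorem~\ref{i:counter}. Resonant parameters give hypergeometric series which converge on the closed unit disc and on no larger disc. One such series is enough for the first part. For the second part we use a self-adjoint equation and adjust one of its parameters.

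\subsection{}
Let $X=\PP^1_k\setminus\{0,1,\infty\}$, $A_K=K\langle t,1/t,1/(1-t)\rangle$ and $\theta=t\,d/dt$. We use the Dwork--Robba bound \cite[Thm.~IV.3.1]{DGS94} in the following form. If a differential module of rank $r$ has intrinsic generic radius of convergence $1$ for a Gauss norm $|\cdot|_\rho$, then the matrix of $\binom\theta n$ has norm at most $Cn^{r-1}$ for $n\geq 1$, where $C$ depends only on $r$ and on a bound for the norm of the matrix of $\theta$.

For $s\in\Zp\setminus\Z$ and $i\geq1$, put $\nu_i(s)\coloneqq\max_{0\leq l<i}v(s-l)$. Then
\begin{equation}\label{eq:binom}
\max(0,\nu_i(s)-\log i)\leq v\binom si\leq\nu_i(s).
\end{equation}
Indeed, $\nu_i(s)\geq\lfloor\log i\rfloor$, so if the maximum is attained at $l_0$ then $v(s-l)=v(l_0-l)$ for the other $l$. Thus $v\binom si=\nu_i(s)-v\big(i\binom{i-1}{l_0}\big)$, and $i\binom{i-1}{l_0}$ divides $\mathrm{lcm}(1,\dots,i)$. Recall that $s$ is not a Liouville number if and only if $\nu_i(\pm s)=o(i)$.

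\begin{lemm}\label{l:hyper}
Let $P,Q$ be monic polynomials of degree $r$ with all their roots in $\Zp$, and put $L\coloneqq Q(\theta)-tP(\theta)$. The module $\calE(L)\coloneqq A_K[\theta]/A_K[\theta]L$ comes from a log isocrystal over $(\PP^1,\{0,1,\infty\})$ with basis $1,\theta,\dots,\theta^{r-1}$. Its exponents lie in the group generated by the roots of $P$ and $Q$.
\end{lemm}
\begin{proof}
In this basis the matrix of $\theta$ is a companion matrix with entries $(tP_i-Q_i)/(1-t)$, where $P_i$ and $Q_i$ are the coefficients of $P$ and $Q$. This defines a logarithmic connection on the trivial bundle. Up to sign, its exponents at $0$ and $\infty$ are the roots of $Q$ and $P$. The residue at $1$ has rank at most $1$ and trace $\pm(P_{r-1}-Q_{r-1})$.

The coefficients of the logarithmic Taylor series are regular on each chart, so convergence can be checked for the Gauss norm. Suppose that the roots $a_j$ of $P$ and $b_j$ of $Q$ are integers with $0\leq b_1\leq a_1<b_2\leq a_2<\cdots$. For each $j$ the operator $L$ kills a non-zero polynomial supported in degrees $b_j,\dots,a_j$. So the intrinsic radius is $1$, and the Dwork--Robba bound holds with a constant independent of the roots. These tuples of roots are dense in $\Zp^{2r}$, and the bound extends to all tuples by continuity.
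\end{proof}

\begin{theo}\label{t:optimal}
Let $\Sigma\subseteq\Zp$ be a subgroup which contains no Liouville number and does not satisfy \eqref{eq:NR}. There is a log isocrystal over $(\PP^1,\{0,1,\infty\})$ with exponents in $\Sigma$ whose restriction to $X$ has a quotient of minimal growth not coming from an overconvergent quotient.
\end{theo}
\begin{proof}
Choose a finite set $S=-S\subseteq\Sigma\setminus\Z$ with $\min_{s\in S}\|s\|_n\to0$. Its cardinality $r$ is even. The series
$$u=\sum_{i\geq0}u_it^i,\qquad u_i\coloneqq\prod_{s\in S}\binom si,$$
is killed by $L=\theta^r-t\prod_{s\in S}(\theta-s)$. Fix $b$, and define $n$ by $p^{n-b-1}\leq i<p^{n-b}$. If $i$ is large, some $s\in S$ satisfies $\|s\|_n<p^{-b-1}$. Then $\nu_i(s)\geq n$ or $\nu_i(-s)\geq n$, and \eqref{eq:binom} gives $v(u_i)\geq b$. Thus $u\in K\langle t\rangle$. On the other hand $v(u_i)=o(i)$, again by \eqref{eq:binom}, so $u$ is not overconvergent.

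The morphism $h\colon\calE(L)\to\calO$ sending $1$ to $u$ is therefore not overconvergent. The quotient $(h,\mathrm{id})\colon\calE(L)\oplus\calO\onto\calO$ has minimal growth. If it came from an overconvergent quotient $\calF^\dagger$, the second summand would map isomorphically onto $\calF^\dagger$, and $h$ would be overconvergent.
\end{proof}

\subsection{}
To show that an object is not $\dagger$-extendable we need an invariant. Let $\mathcal A$ be the field of series $h=\sum_{i\in\Z}x_it^i$ whose coefficients $x_i\in K$ are bounded and tend to $0$ as $i\to+\infty$. Expansion at infinity embeds $A_K$ in $\mathcal A$. Put $\deg_m(h)\coloneqq\sup\{i:v(x_i)<m\}$. For a bounded isocrystal $\calF$ over $X$, choose a basis of $\calF\otimes\mathcal A$, let $H_n$ be the matrix of $\binom\theta n$, and put
$$\delta_m(N)\coloneqq\max_{n\leq N}\deg_m(H_n).$$
A change of basis $g$ replaces $H_n$ by $g^{-1}\sum_jH_j\binom\theta{n-j}(g)$. The $H_j$ are uniformly bounded, and the operators $\binom\theta i$ do not increase $\deg_m$ on $\mathcal A$. So the new function is at most $\delta_{m+m_0}(N)+O_m(1)$ for some $m_0$. Both conditions in the next lemma are therefore independent of the basis.

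\begin{lemm}\label{l:invariant}
Let $\calF$ be bounded and $\dagger$-extendable. If $\delta_m(N)=o(N)$ for every $m\geq1$, then $\delta_m(N)=O_m(\log N)$ for every $m\geq1$.
\end{lemm}
\begin{proof}
Take a basis of an overconvergent extension over the bounded Robba ring at infinity. There are $C\geq1$ and $\varepsilon,c>0$ with $|H_n|_1\leq C$ and $|H_n|_{p^\varepsilon}\leq p^{cn}$. By a theorem of Christol and Mebkhout, there is $b\geq0$ such that the intrinsic radius at $\rho$ is $\rho^{-b}$ for all $\rho>1$ close to $1$, see \cite[\S12.6]{Ked10}. We show that $b=0$.

Fix $\lambda>0$, let $N$ be a large power of $p$, and put $\rho\coloneqq p^{\lambda/N}$. A monomial $xt^i$ occurring in $H_n$, with $n\leq N$, satisfies $\varepsilon i\leq cN+v(x)$. If $v(x)\geq2\lambda c/\varepsilon$ and $N\geq2\lambda/\varepsilon$, this gives $|xt^i|_\rho\leq1$. The other monomials have $i\leq o(N)$ by hypothesis. Hence $|H_n|_\rho\leq2C$ for all $n\leq N$. By the Leibniz rule, $\partial^N$ has operator norm at most $2C|N!|\rho^{-N}$. Since $v(N!)=(N-1)/(p-1)$, the intrinsic radius at $\rho$ is at least $(2Cp)^{-1/N}$. Thus $p^{\lambda b}\leq2Cp$ for every $\lambda$, and $b=0$.

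The Dwork--Robba bound now shows that $|H_n|_\rho$ grows polynomially in $n$ for some fixed $\rho>1$. This implies the conclusion.
\end{proof}

\begin{cons}\label{c:series}
In this construction the implied constants depend only on $p$. Put
$$\alpha_0\coloneqq\sum_{j\geq1}p^{10^{2j}},\qquad\alpha_1\coloneqq\sum_{j\geq1}p^{10^{2j-1}},\qquad\beta\coloneqq\frac1{p+1},$$
and $\nu_i\coloneqq\max(\nu_i(\alpha_0),\nu_i(\alpha_1))$. If $2p^{10^j}\leq i<2p^{10^{j+1}}$, then the partial sum ending with $p^{10^j}$ shows that $\nu_i\geq10^{j+2}$. Conversely, a positive integer $l$ with $v(\alpha_\epsilon-l)>\log l$ is a partial sum of $\alpha_\epsilon$. Hence
\begin{equation}\label{eq:alpha}
10\log i-O(1)\leq\nu_i\leq100\log i+O(1).
\end{equation}

Consider a sum $a=\sum_jp^{m_j}$, possibly finite or empty, with $m_{j+1}\geq m_j+4$. We claim that
\begin{equation}\label{eq:beta}
v(a-\beta-l)\leq\log(|l|+1)+O(1)\qquad(l\in\Z).
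\end{equation}
Indeed, suppose that $a-\beta-l$ is divisible by $p^w$, with $w\geq6$. There is $n\in[w-3,w]$ such that $a$ is congruent modulo $p^n$ to an integer $a'\in[0,p^{n-3})$. Then $(p+1)(a'-l)-1$ is a non-zero multiple of $p^n$, which gives $(p+1)|l|+1\geq p^n/2$.

For such an $a$, define the monic quartic polynomials
$$P(x)\coloneqq\prod_{\epsilon=0,1}(x-\alpha_\epsilon)(a-1-x-\alpha_\epsilon),\qquad Q(x)\coloneqq(x-\beta)^2(a-x-\beta)^2,$$
and the sequence
$$u_i(a)\coloneqq\prod_{l=0}^{i-1}\frac{P(l)}{Q(l+1)}=\binom{\beta-1}i^{-2}\binom{a-1-\beta}i^{-2}\prod_{\epsilon=0,1}\binom{\alpha_\epsilon}i\binom{a-1-\alpha_\epsilon}i.$$
By \eqref{eq:binom}, \eqref{eq:alpha} and \eqref{eq:beta},
\begin{equation}\label{eq:decay}
v(u_i(a))\geq\nu_i-5\log i-O(1)\geq5\log i-O(1).
\end{equation}

We now choose the $m_j$. Take $m_1$ large. Given $m_1,\dots,m_j$, let $i=a_j\coloneqq p^{m_1}+\dots+p^{m_j}$ and put $m_{j+1}\coloneqq v(u_i(i))$. Since $\binom{i-1-s}i=\pm\binom si$, we have
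$$2\nu_i-6\log i-O(1)\leq m_{j+1}\leq4\nu_i.$$
If $m_1$ is large enough, it follows from \eqref{eq:alpha} that
\begin{equation}\label{eq:m}
m_{j+1}>\max(\nu_i,\nu_i(\beta)),\qquad2m_j\leq m_{j+1}\leq400\log a_j+O(1).
\end{equation}
From now on $a=\sum_{j\geq1}p^{m_j}$ and $u_i=u_i(a)$. For $i=a_j$ we have $v(a-i)=m_{j+1}$. By the first inequality in \eqref{eq:m}, corresponding linear factors of $u_i(a)$ and $u_i(i)$ have the same valuation. So $v(u_i)=v(a-i)$. For all other $i\geq1$ we have $v(a-i)\leq\log i$. Together with \eqref{eq:decay}, this shows that $u_i\to0$ and that
\begin{equation}\label{eq:g}
g_i\coloneqq\frac{u_i}{i-a}\ \text{ is a unit for }i\in\{a_1,a_2,\dots\}\text{ and tends to }0\text{ along the other indices}.
\end{equation}
\end{cons}

\begin{theo}\label{t:summand}
With the notation of Construction~\ref{c:series}, let $L=Q(\theta)-tP(\theta)$ and $\calE=\calE(\theta L(\theta-a))$. Then $\calE$ is $\dagger$-extendable of rank $6$, and it has a bounded direct summand of rank $2$ which is not $\dagger$-extendable.
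\end{theo}
\begin{proof}
We have $\theta L(\theta-a)=\theta(\theta-a)Q(\theta)-t(\theta+1)(\theta-a)P(\theta)$, so the first assertion follows from Lemma~\ref{l:hyper}. The series $u\coloneqq\sum_iu_it^i$ lies in $A_K$ and satisfies $L(u)=Q(0)\neq0$. Define $\calF=A_Ke_0\oplus A_Ke_1$ by
$$\theta e_0=0,\qquad(\theta-a)e_1=ue_0.$$
Let $y$ be the generator of $\calE$, and put $y'\coloneqq(\theta-a)y$ and $y''\coloneqq Ly'$, so that $\theta y''=0$. There is a horizontal map $\ell\colon\calE\to\calF$ with $\ell(y)=e_1$, $\ell(y')=ue_0$ and $\ell(y'')=Q(0)e_0$.

For $h\in A_K$, the operator $h\theta$ is congruent to the function $(a-\theta)(h)$ modulo the right ideal $(\theta-a)A_K[\theta]$. Since $Q(a-x)=Q(x)$ and $P(a-1-x)=P(x)$, the operator $hL$ is congruent to the function
$$Q(a-\theta)(h)-P(a-\theta)(th)=L(h).$$
Taking $h=u$, we find $L'\in A_K[\theta]$ with $uL=Q(0)+(\theta-a)L'$. Applying this to $y'$ gives
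$$uy''=(\theta-a)(Q(0)y+L'y').$$
Thus $e_0\mapsto y''$, $e_1\mapsto Q(0)y+L'y'$ defines a horizontal map $\calF\to\calE$. Its composite with $\ell$ is triangular with diagonal entries $Q(0)$. So $\calF$ is a direct summand of $\calE$.

\spa

In $\calF$ we have
$$\binom\theta ne_1=\binom ane_1+h_ne_0,\qquad h_n=\sum_{i\geq0}g_i\left(\binom in-\binom an\right)t^i.$$
By \eqref{eq:g} the $h_n$ are uniformly bounded, so $\calF$ is bounded. Fix $m$. Apart from finitely many indices, which do not depend on $n$, a coefficient of $h_n$ can have valuation less than $m$ only if $i=a_j$ for some $j$. That coefficient has valuation at least $v(a-a_j)-\log n\geq2m_j-\log n$. Since $a_j\leq2p^{m_j}$, we obtain $\delta_m(N)=O_m(\sqrt N)$.

On the other hand, let $N=p^{m_{j+1}}$. Then $\binom{a_j}N=0$, while $\binom aN$ is a unit by Lucas' theorem. Hence $\delta_1(N)\geq a_j$, and $a_j/\log N\to\infty$ by \eqref{eq:m}. Lemma~\ref{l:invariant} shows that $\calF$ is not $\dagger$-extendable.
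\end{proof}

\end{document}
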